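\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sp}{Sp}
\renewcommand{\setminus}{\smallsetminus}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}

\title{A short proof of a theorem on commuting matrices and exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $A$ and $B$ be complex square matrices such that $e^{kA+lB}=e^{kA}e^{lB}$ for all integers $k$ and $l$.
A theorem of de Seguins Pazzis states that $AB=BA$. We give a short proof, based on Lagrange interpolation and a
commutator identity. It needs no Puiseux series, no analytic perturbation theory, no form of the Motzkin--Taussky theorem
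and no induction on the size of the matrices. The companion result on property L follows in a few more lines.
\end{abstract}

\section{Introduction}

\subsection{Notation and standard facts}

\begin{enumerate}[i)]
\item We write $\N=\{0,1,2,\dots\}$, $[P,Q]=PQ-QP$, and $\Sp(P)$ for the spectrum of $P \in \Mat_n(\C)$.
\item Following \cite{MoTau}, we say that $(A,B) \in \Mat_n(\C)^2$ has property L when
$\det(TI_n-xA-yB)=\prod_{j=1}^n (T-\lambda_jx-\mu_jy)$ in $\C[T,x,y]$ for some complex numbers $\lambda_j$, $\mu_j$.
\item We use two textbook facts on logarithms (see \cite[Chapter 1]{Higham}).
If $e^P=I_n$, then $P$ is diagonalizable and $\Sp(P) \subset 2i\pi\Z$.
Every $U \in \GL_n(\C)$ equals $e^X$ for some matrix $X$ that is a polynomial in $U$.
\end{enumerate}

\subsection{The problem}

The relations $e^{A+B}=e^Ae^B=e^Be^A$ do not force $A$ and $B$ to commute.
One remedy is to restrict the spectra, as in the work of Wermuth \cite{Wermuth} and Schmoeger \cite{Schmoeger}.
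Another is to require more relations. In this direction, Bourgeois \cite{Bourgeois1,Bourgeois2} studied, for $n \leq 3$, the condition
\begin{equation}\label{onesided}
\forall k \in \N, \quad e^{kA+B}=e^{kA}e^B=e^Be^{kA}.
\end{equation}
This is still too weak to give commutativity. De Seguins Pazzis \cite{dSP} introduced the condition
\begin{equation}\label{twosided}
\forall (k,l) \in \Z^2, \quad e^{kA+lB}=e^{kA}e^{lB}.
\end{equation}
It implies \eqref{onesided}, since inverting the relation for $k=l=-1$ gives $e^{A+B}=e^Be^A$.
Our purpose is to give a simple proof of his main theorem.

\begin{theo}[de Seguins Pazzis]\label{main}
Any two matrices $A,B \in \Mat_n(\C)$ that satisfy Condition \eqref{twosided} commute.
\end{theo}

\begin{cor}
If the exponential restricts to a group homomorphism on an additive subgroup $G$ of $\Mat_n(\C)$, then the elements of $G$ commute pairwise.
\end{cor}

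The corollary is immediate. As in \cite{dSP}, the theorem rests on a special case.

\begin{prop}\label{kernel}
If $A,B \in \Mat_n(\C)$ and $e^{kA+lB}=I_n$ for all $(k,l) \in \Z^2$, then $A$ and $B$ commute.
\end{prop}

Our lemmas also give a second result of \cite{dSP}, which is not needed for Theorem \ref{main}.

\begin{prop}[de Seguins Pazzis]\label{propL}
Condition \eqref{onesided} implies that $(A,B)$ has property L.
\end{prop}

The only earlier proof of Theorem \ref{main} that we know of is the one in \cite{dSP}.
It obtains property L from the asymptotics of Puiseux series. It then refines the Motzkin--Taussky theorem \cite{MoTauII}
by means of Kato's perturbation theory of semisimple eigenvalues \cite[Chapter II, Theorems 2.3 and 2.6]{Kato}.
Next it treats the case where $e^A$ and $e^B$ are unipotent, and it reaches the general case by rescaling and induction on $n$.
We proceed instead in three elementary steps.

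\begin{itemize}
\item In the setting of Proposition \ref{kernel}, Gershgorin's estimate gives a split annihilating polynomial for the pencil $xA+yB$.
\item We write each eigenprojection of the pencil as a Lagrange polynomial in two ways: in the pencil, and in its exponential.
The first expression can have poles only in rational directions, and the second shows that it has none there.
So the projection is constant.
\item A commutator identity allows us to subtract logarithms of $e^A$ and $e^B$ from $A$ and $B$.
This reduces Theorem \ref{main} directly to Proposition \ref{kernel}, whatever the spectra are.
\end{itemize}

The plan of showing that eigenprojections have no poles, and are therefore constant, is Kato's and is followed in \cite{dSP}.
Logarithms are subtracted in \cite[Section 3]{dSP} in the unipotent case.
The splitting of a general matrix that we use appears in \cite{Bourgeois2},
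as do relations of the form \eqref{brackets} below for indecomposable pairs of size $3$.
What we believe to be new is the shortcut in the first step, the second interpolation formula as a way of removing the poles,
and the direct proof of \eqref{brackets} in all dimensions.

\section{Additive groups of matrices with a trivial exponential}

\subsection{Notation}

Fix $A,B \in \Mat_n(\C)$, and set $M(p):=xA+yB$ for $p=(x,y) \in \C^2$.
Let $\Lambda$ be the set of linear forms on $\C^2$ whose two coefficients lie in $2i\pi\Z$.

\subsection{An annihilating polynomial for the pencil}

\begin{lemme}\label{annihilate}
Assume that $e^A=I_n$ and that $e^{kA+B}=I_n$ for all $k \in \N$. Then there is a finite set $F \subset \Lambda$ such that
\begin{equation}\label{product}
\forall p \in \C^2, \quad \prod_{f \in F}\bigl(M(p)-f(p)I_n\bigr)=0.
\end{equation}
\end{lemme}

\begin{proof}
After conjugation, $A$ is diagonal, with diagonal entries $\alpha_1,\dots,\alpha_n$ in $2i\pi\Z$.
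Let $R$ be the sum of the moduli of the entries of $B$, and let
$$F:=\bigl\{(x,y) \mapsto \alpha_jx+\beta y \; : \; 1 \leq j \leq n, \ \beta \in 2i\pi\Z, \ |\beta| \leq R\bigr\}.$$
Let $k \in \N$, and suppose that $(kA+B)w=\lambda w$ with $w \neq 0$. If $w_j$ is a coordinate of largest modulus, then
$|\lambda-k\alpha_j|=|(Bw)_j|/|w_j| \leq R$. Since $\lambda-k\alpha_j \in 2i\pi\Z$, we get $\lambda=f(k,1)$ for some $f \in F$.
As $kA+B$ is diagonalizable, the product in \eqref{product} vanishes at $p=(k,1)$.
Its entries are thus homogeneous polynomials in two variables that vanish on infinitely many lines through the origin, so they are zero.
\end{proof}

\subsection{Commutativity by interpolation}

\begin{proof}[Proof of Proposition \ref{kernel}]
Take $F$ as in Lemma \ref{annihilate}, and call $p \in \C^2$ \textbf{regular} if the numbers $f(p)$, $f \in F$, are pairwise distinct.
For such a $p$, \eqref{product} gives $\C^n=\bigoplus_{f \in F}\Ker\bigl(M(p)-f(p)I_n\bigr)$, where some summands may be zero.
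Let $\Pi_f(p)$ be the associated projections.
For any entire function $h$ such that the numbers $h(f(p))$, $f \in F$, are pairwise distinct, we have Lagrange's formula
\begin{equation}\label{lagrange}
\Pi_f(p)=\prod_{g \in F \setminus \{f\}}\frac{h(M(p))-h(g(p))\,I_n}{h(f(p))-h(g(p))},
\end{equation}
because both sides act as the identity on the summand of index $f$ and as zero on the others.

A non-regular point $p$ is annihilated by a non-zero linear form with integer coefficients, so $sp \in \Z^2$ for some $s \in \C \setminus \{0\}$.
In particular, $v:=(\sqrt2,1)$ is regular. Set $p_z:=(1,0)+zv$ for $z \in \C$. We show that $P_f(z):=\Pi_f(p_z)$ is constant.

\vskip 2mm
\noindent $\bullet$ First use \eqref{lagrange} with $p=p_z$ and $h(t)=t$.
The numerators have degree at most $1$ in $z$. The denominators have degree exactly $1$, since $f(v) \neq g(v)$.
Hence $p_z$ is regular for all but finitely many $z$, and $P_f$ is a rational function that is bounded at infinity.
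It can have a pole at $z_0$ only if $p_{z_0}$ is not regular.

\vskip 2mm
\noindent $\bullet$ Given such a $z_0$, choose $s \neq 0$ with $sp_{z_0} \in \Z^2$, and now take $h(t)=e^{st}$. Then
$$h\bigl(M(p_{z_0})\bigr)=e^{M(sp_{z_0})}=I_n \quad \text{and} \quad h\bigl(g(p_{z_0})\bigr)=e^{g(sp_{z_0})}=1 \quad (g \in F).$$
So, for $p=p_z$, all the numerators and denominators in \eqref{lagrange} are entire functions of $z$ that vanish at $z_0$.
Each denominator has a \emph{simple} zero there, its derivative being $s\bigl(f(v)-g(v)\bigr) \neq 0$.
Therefore \eqref{lagrange} applies on a punctured neighborhood of $z_0$, and each of its factors stays bounded as $z \to z_0$.
Thus $z_0$ is not a pole of $P_f$.

\vskip 2mm
The entries of $P_f$ are therefore bounded polynomials, so $P_f$ is constant. Now
$$A+z(\sqrt2\,A+B)=M(p_z)=\sum_{f \in F}f(p_z)\,P_f$$
for all but finitely many $z$. Hence $A$ and $B$ are linear combinations of the pairwise commuting projections $P_f$, and $AB=BA$.
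\end{proof}

\section{Subtracting logarithms of $e^A$ and $e^B$}

We recall a classical rule. If $[P,Q]$ commutes with $Q$, then $[P,Q^m]=mQ^{m-1}[P,Q]$ for all $m \geq 1$, and hence
\begin{equation}\label{rule}
[P,h(Q)]=h'(Q)\,[P,Q] \quad \text{for every entire function $h$.}
\end{equation}

\begin{lemme}\label{split}
Assume that $(A,B)$ satisfies Condition \eqref{onesided}. Then we can write $A=D+X$ and $B=E+Y$ in such a way that
\begin{equation}\label{brackets}
[X,Y]=[D,X]=[E,Y]=0, \qquad [E,X]=[Y,D],
\end{equation}
and
\begin{equation}\label{factor}
\forall (k,l) \in \Z^2, \quad e^{kA+lB}=e^{kD+lE}\,e^{kA}e^{lB}.
\end{equation}
\end{lemme}

\begin{proof}
The matrices $U:=e^A$ and $V:=e^B$ commute. Write $U=e^X$ and $V=e^Y$, where $X$ is a polynomial in $U$ and $Y$ is a polynomial in $V$.
Set $D:=A-X$ and $E:=B-Y$. The first three brackets in \eqref{brackets} clearly vanish, and the last relation amounts to $[B,X]=[Y,A]$.

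If $kA+lB$ commutes with $U^kV^l$, then $U^{-k}(kA+lB)U^k=V^l(kA+lB)V^{-l}$, that is,
$$l\,\bigl(U^{-k}BU^k-B\bigr)=k\,\bigl(V^lAV^{-l}-A\bigr).$$
This applies to $(k,l)=(1,1)$, $(2,1)$ and $(2,2)$, since $U^kV^l=e^{kA+lB}$ in these cases (the third is the square of the first). We obtain
$$C:=U^{-1}BU-B=VAV^{-1}-A \quad \text{and} \quad 2C=U^{-2}BU^2-B=V^2AV^{-2}-A.$$
The last two expressions equal $U^{-1}CU+C$ and $VCV^{-1}+C$, so $C$ commutes with $U$ and with $V$.

In particular, $[B,U]=UC$ commutes with $U$. Writing $X=h(U)$ with $h$ a polynomial,
we see from \eqref{rule} that $[B,X]=h'(U)UC$, which commutes with $X$. A second use of \eqref{rule} gives
$$UC=[B,e^X]=U\,[B,X],$$
whence $[B,X]=C$. The same argument, starting from $[A,V]=-VC$, gives $[A,Y]=-C$. This proves \eqref{brackets}.

By \eqref{brackets}, $kD+lE$ commutes with $kX+lY$. Their sum is $kA+lB$, and $e^{kX+lY}=U^kV^l$, so \eqref{factor} follows.
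\end{proof}

\section{Proofs of Theorem \ref{main} and Proposition \ref{propL}}

In both proofs Condition \eqref{onesided} holds, and we take $D,E,X,Y$ from Lemma \ref{split}.

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{twosided} and \eqref{factor}, $e^{kD+lE}=I_n$ for all $(k,l) \in \Z^2$.
By Proposition \ref{kernel}, $D$ commutes with $E$. It also commutes with $X$, and hence with $[E,X]=[Y,D]$.
Since $e^D=I_n$, rule \eqref{rule} yields
$$0=[Y,e^D]=[Y,D]=[E,X].$$
Thus $D,E,X,Y$ commute pairwise, and so $A=D+X$ commutes with $B=E+Y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propL}]
By \eqref{onesided} and \eqref{factor}, $e^D=I_n$ and $e^{kD+E}=I_n$ for all $k \in \N$.
Let $z$ be an indeterminate, and work over an algebraic closure of $\C(z)$.
Lemma \ref{annihilate} shows that the eigenvalues of $zD+E$ lie in $\C z+\C$.
So do those of $zX+Y$, because the commuting complex matrices $X$ and $Y$ can be triangularized together.
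By \eqref{brackets}, $zD+E$ and $zX+Y$ commute, so the eigenvalues of their sum $zA+B$ also lie in $\C z+\C$. Therefore
$$\det(TI_n-zA-B)=\prod_{j=1}^n(T-\lambda_jz-\mu_j)$$
for some complex numbers $\lambda_j$, $\mu_j$. Homogenizing this identity gives property L.
\end{proof}

\end{document}
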